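\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bsy}{\boldsymbol}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rev}{rev}
\renewcommand\vec[1]{\overrightarrow{#1}}
\newcommand\cev[1]{\overleftarrow{#1}}

\title{A Sign Rule for the Three Color Decomposition\\ of Higher Bruhat Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decomposition of a higher Bruhat order $B(N,n)$ into a higher Tamari order, its dual and a
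``mixed order'', due to Dimakis and M\"uller-Hoissen, is derived from a single identity between
signs. The proof uses only the definition of an admissible order. It needs neither structure
theory of higher Bruhat orders nor geometry. The same identity determines the mixed order. This is
isomorphic to $B(N,n)$ itself if $2\leq n\leq N-2$, and it is only a preorder if $n=1$ and
$N\geq3$. The existence of the polygon equations, and the reduction of the $(N-1)$-simplex
equation to the $N$-gon equation, its dual and a compatibility equation, follow uniformly in $N$.
\end{abstract}

\section{Introduction}

The \emph{pentagon equation}
\begin{gather*}
 \hat{\cT}_{\bsy{12}}\hat{\cT}_{\bsy{13}}\hat{\cT}_{\bsy{23}}
 =\hat{\cT}_{\bsy{23}}\hat{\cT}_{\bsy{12}}
\end{gather*}
has one factor less than the Yang--Baxter equation, and it is closely tied to the higher analogs
of the latter, the \emph{simplex equations}. Kashaev and Sergeev~\cite{KS} found that a solution of
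the pentagon equation and a solution of its dual combine to a solution of the $4$-simplex equation
if they satisfy a ten-term relation.

Dimakis and M\"uller-Hoissen~\cite{DMH15} traced this back to a property of the \emph{higher Bruhat
orders} $B(N,n)$ of Manin and Schechtman~\cite{MS}. An element of $B(N,n)$ is represented by a
sequence of sets, and one moves upward by inverting certain blocks, called packets. The members of
such a sequence can be colored blue, red and green in such a way that an inversion acts separately
on the three single-colored subsequences. The blue ones form the \emph{higher Tamari order}
$T(N,n)$, the red ones its dual, and the green ones the \emph{mixed order}. This \emph{three color
decomposition} is the central theorem of~\cite{DMH15}. For $n=N-2$ it produces the family of
\emph{polygon equations}\footnote{In categorical form, these equations go back to Street's
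orientals~\cite{Street}.} and their relation with the simplex equations.

The proof in \cite[Section~2.2]{DMH15} passes to the next level of the hierarchy. It relies on the
correspondence between maximal chains of $B(N,n)$ and admissible orders of $(n+1)$-element
sets~\cite{MS}, and on the consistency of inversion sets~\cite{Ziegler}. A parity lemma is then
applied in a series of cases, distinguished by the orientations of one or two higher packets and
the relative positions of their members.

There is also a geometric approach. Following Kapranov and Voevodsky~\cite{KV},
Thomas~\cite{Thomas} represented the elements of $B(N,n)$ by sets of faces of the $N$-cube that
tile a cyclic zonotope. He showed that an inversion replaces the lower by the upper facets of one
$(n+1)$-dimensional face, again by passing to an admissible order on the next level. In this model,
Williams~\cite{Williams} identified the blue sets with the simplices of a triangulation of a cyclic
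polytope, and proved the much stronger result that $T(N,n)$ is a higher Stasheff--Tamari order. The
consequence for simplex equations has been rederived by tracking pairs of indices, for odd
$N$~\cite{DK}, and by a graphical calculus, for both parities~\cite{MM}.

We will show that there is no need to leave the given sequence. The color of a set with respect to
a packet is determined by whether it stands before or after one other set, see~\eqref{rule}. For
two members of a block, this other set can be chosen to be the same, and it lies outside the block.
The color changes under an inversion are then evident, and a weight function shows that the blue
and red parts are partial orders.

The signs that we use are not new. Up to an overall factor, they are the coordinates of the faces
in \cite[Section~2]{Thomas}, and Lemma~\ref{lem:block} below is the combinatorial content of one
direction of \cite[Proposition~2.1]{Thomas}. For orders realized by KP solitons, \eqref{rule}
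results from taking signs in a formula for differences of phases in \cite[Section~3]{DMH12}. The
simplification comes from noticing that this rule holds in every admissible order by definition,
and that it replaces all the tools mentioned above.

One point in the original statement needs a correction. According to~\cite{DMH15}, all three parts
inherit a partial order, but antisymmetry of the green part is not addressed there. We prove it for
$n\geq2$ and show that it fails for $n=1$, $N\geq3$.

Section~\ref{sec:orders} contains the definitions and the proof of the decomposition.
Section~\ref{sec:equations} draws the consequences for simplex and polygon equations, and
Section~\ref{sec:concl} adds some final comments.

\section{Higher Bruhat orders and their colors}
\label{sec:orders}

Section~\ref{subsec:def} collects the required definitions from~\cite{DMH15,MS}.
Section~\ref{subsec:decomp} proves the decomposition, and Section~\ref{subsec:mixed} determines its
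green part. Throughout, $1\leq n<N$.

\subsection{Admissible orders and signs}
\label{subsec:def}

All sets of integers are subsets of $[N]=\{1,\ldots,N\}$. For $k\notin J$, we abbreviate
$J\cup\{k\}$ to $Jk$. The \emph{packet} $P(K)$ consists of the sets $K\setminus\{k\}$, $k\in K$.
Listing them with decreasing $k$ gives the lexicographical order $\vec{P}(K)$, and the reversed list
is $\cev{P}(K)$. The members at odd and at even positions of $\vec{P}(K)$ form the
\emph{half-packets} $P_o(K)$ and $P_e(K)$, respectively. Arrows over these have the same meaning.

A linear order $\rho$ of $\binom{[N]}{n}$, written as a sequence, is \emph{admissible} if it
contains $\vec{P}(K)$ or $\cev{P}(K)$ as a subsequence, for each $K\in\binom{[N]}{n+1}$. We set
$\sigma_\rho(K)=1$ in the first case and $\sigma_\rho(K)=-1$ in the second. The admissible orders
form the set $A(N,n)$. It contains the lexicographical order $\alpha$ and its reverse
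$\omega=\rev(\alpha)$.

Exchanges of two neighbors that lie in no common packet generate an equivalence relation $\sim$ on
$A(N,n)$, and
\begin{gather}
 \rho\sim\rho' \quad\Longleftrightarrow\quad \sigma_\rho=\sigma_{\rho'}. \label{equiv}
\end{gather}
Indeed, such an exchange preserves $\sigma_\rho$. Conversely, if $\sigma_\rho=\sigma_{\rho'}$ and
$\rho\neq\rho'$, then some two neighbors in $\rho$ appear in the other order in $\rho'$. They lie in
no common packet, and exchanging them lowers the number of pairs on which the two orders disagree.

If $\vec{P}(K)$ is a \emph{block} of $\rho$, i.e., if it occupies consecutive positions, the
\emph{inversion} $\rho\to I_K\rho$ replaces it by $\cev{P}(K)$. Two packets share at most one
member, so the result is admissible, and $\sigma$ changes only at $K$, from $1$ to $-1$. Hence the
inversions generate a partial order on $B(N,n)=A(N,n)/{\sim}$, the \emph{higher Bruhat order}.

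For any set $J$ and $k\notin J$, let
\begin{gather*}
 \epsilon(J,k):=\prod_{j\in J}\sgn(k-j).
\end{gather*}
The position of $J$ in $\vec{P}(Jk)$ is $1+|\{j\in J\mid j>k\}|$. Thus $\epsilon(J,k)=1$ if and only
if $J\in P_o(Jk)$. For $J\in\binom{[N]}{n}$, we set
\begin{gather*}
 \chi_\rho(J,k):=\epsilon(J,k)\,\sigma_\rho(Jk).
\end{gather*}
In the language of~\cite{DMH15}, the value $1$ ($-1$) says that $J$ is blue (red) with respect to
the packet of $Jk$. Accordingly, $J$ is \emph{blue} in $\rho$ if its signs $\chi_\rho(J,k)$,
$k\notin J$, are all $1$, \emph{red} if they are all $-1$, and \emph{green} otherwise. The colors
depend only on the class $[\rho]$.

For $c\in\{b,r,g\}$, let $\rho^{(c)}$ be the subsequence of $\rho$ of that color, and write
$\rho\sim_c\rho'$ if $\rho^{(c)}=\rho'^{(c)}$. Let $B^{(c)}(N,n)$ be the quotient of $A(N,n)$ by
the equivalence relation generated by $\sim$ and $\sim_c$. We supply it with the reflexive and
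transitive relation generated by the inversions, so that the projection $B(N,n)\to B^{(c)}(N,n)$
is surjective and monotone. The \emph{higher Tamari order} is $T(N,n):=B^{(b)}(N,n)$, and the
\emph{mixed order} is $B^{(g)}(N,n)$.

\subsection{The three color decomposition}
\label{subsec:decomp}

For $J\neq J'$, let $s_\rho(J,J')$ be $1$ if $J$ precedes $J'$ in $\rho$, and $-1$ otherwise. Let
$|I|=n-1$ and let $a,l\notin I$ be distinct. Since $Ia$ is lexicographically smaller than $Il$
exactly if $a<l$, we have $\sigma_\rho(Ial)=\sgn(l-a)\,s_\rho(Ia,Il)$. Multiplication by
$\epsilon(Ia,l)=\sgn(l-a)\,\epsilon(I,l)$ gives the \emph{sign rule}
\begin{gather}
 \chi_\rho(Ia,l)=\epsilon(I,l)\,s_\rho(Ia,Il). \label{rule}
\end{gather}

\begin{lem}
\label{lem:block}
If $\vec{P}(K)$ is a block of $\rho$ and $l\notin K$, then $\chi_\rho(J,l)$ has the same value
$\kappa(l)$ for all $J\in P(K)$.
\end{lem}

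\begin{proof}
Two different members of $P(K)$ have the form $Ia$ and $Ib$. The set $Il$ is not in the block, so it
lies on the same side of both. Now apply~\eqref{rule}.
\end{proof}

For $n<N-1$, we call the inversion $\rho\to I_K\rho$ \emph{blue} if the signs $\kappa(l)$,
$l\notin K$, are all $1$, \emph{red} if they are all $-1$, and \emph{green} otherwise. This depends
only on $[\rho]$ and $K$, and it is the coloring used in~\cite{DMH15}, see
Remark~\ref{rem:chain}. We also need the \emph{half-packet inversions}, which are the replacements
of blocks
\begin{gather*}
 I_K^{(b)}\colon\ \vec{P_o}(K)\mapsto\cev{P_e}(K),\qquad
 I_K^{(r)}\colon\ \vec{P_e}(K)\mapsto\cev{P_o}(K).
\end{gather*}

\begin{theorem}[Dimakis and M\"uller-Hoissen]
\label{thm:main}
\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Let $n<N-1$. An inversion $\rho\to I_K\rho$ preserves the colors outside $P(K)$. It
acts on the colors in $P(K)$, and on the three subsequences, as follows:
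\begin{gather*}
\begin{array}{c|cc|ccc}
 \textup{inversion} & P_o(K) & P_e(K) & \rho^{(b)} & \rho^{(r)} & \rho^{(g)}\\ \hline
 \rule{0pt}{3ex}\textup{blue} & \textup{blue}\to\textup{green} & \textup{green}\to\textup{blue}
   & I_K^{(b)} & \id & I_K^{(r)}\\[.5ex]
 \textup{red} & \textup{green}\to\textup{red} & \textup{red}\to\textup{green}
   & \id & I_K^{(r)} & I_K^{(b)}\\[.5ex]
 \textup{green} & \textup{green}\to\textup{green} & \textup{green}\to\textup{green}
   & \id & \id & I_K
\end{array}
\end{gather*}
If $n=N-1$, nothing is green, and the only inversion acts as $I_K^{(b)}$ on $\rho^{(b)}$ and as
$I_K^{(r)}$ on $\rho^{(r)}$.
\item[$(b)$] If $\rho\to I_K\rho$ is an inversion and $J\in P(K)$ is blue $($red$)$ in $\rho$, then
$J$ does not have this color in any $[\rho']\geq[I_K\rho]$.
\item[$(c)$] Passing from $\rho$ to $\rev(\rho)$, in particular from $\alpha$ to $\omega$, exchanges
blue and red and preserves green.
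\item[$(d)$] $B^{(b)}(N,n)$ and $B^{(r)}(N,n)$ are partial orders, and they are dual to each other.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Only $\sigma(K)$ changes, so a set outside $P(K)$ keeps all its signs. A member
$J=K\setminus\{k\}$ of $P(K)$ has the signs $\kappa(l)$, $l\notin K$, which are kept, and exactly one
further sign, $\chi(J,k)$. The latter changes from $1$ to $-1$ if $J\in P_o(K)$, and from $-1$ to $1$
if $J\in P_e(K)$. This is the left half of the table. The right half is obtained by selecting the
members of each color from the block $\vec{P}(K)$ and from the block $\cev{P}(K)$ that replaces it.
If $n=N-1$, then $\chi(J,k)$ is the only sign of $J$, which gives the last assertion.

(b) The sign $\chi(J,k)$ changes in this inversion, and $\sigma(K)$ never changes again.

(c) We have $\sigma_{\rev(\rho)}=-\sigma_\rho$, hence $\chi_{\rev(\rho)}=-\chi_\rho$.

(d) Give the $p$-th member of $\alpha$ the weight $2^{-p}$. The total weight of the blue sets is
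invariant under $\sim$ and $\sim_b$, so it is a function on $B^{(b)}(N,n)$. By~(a), an inversion that
changes $\rho^{(b)}$ removes $P_o(K)$ from it and inserts $P_e(K)$. This lowers the total weight,
because the first member of $\vec{P}(K)$ belongs to $P_o(K)$ and outweighs all the others together.
Hence $B^{(b)}(N,n)$ is antisymmetric. Reversal preserves $\sim$, exchanges $\sim_b$ and $\sim_r$
by~(c), and turns an inversion $\rho\to\rho'$ into the inversion $\rev(\rho')\to\rev(\rho)$. It thus
induces an anti-isomorphism between $B^{(b)}(N,n)$ and $B^{(r)}(N,n)$.
\end{proof}

Parts (a), (b) and (c) contain Propositions~2.10, 2.11 and~2.12 of~\cite{DMH15}, respectively.

\begin{exam}
Let $\rho=(12,13,23,14,24,34)$ and $K=123$. Then $\kappa(4)=\chi_\rho(12,4)=1$, so the inversion is
blue. It acts as $(12,23,34)\mapsto(13,34)$ on the blue subsequence and as
$(13,24)\mapsto(23,12,24)$ on the green one. The red subsequence $(14)$ is fixed.
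\end{exam}

\begin{rem}
\label{rem:chain}
In~\cite{DMH15}, an inversion $\rho\to I_K\rho$ is regarded as a step in a maximal chain from
$[\alpha]$ to $[\omega]$. The labels of the steps form an order $\pi\in A(N,n+1)$, and the inversion
receives the color of $K$ in $\pi$. To compare this with our definition, let $J\in P(K)$ and
$l\notin K$. The packet of $Jl$ is reversed in $\rho$ exactly if $Jl$ precedes $K$ in $\pi$. The sign
rule for $\pi$ therefore gives
\begin{gather*}
 \chi_\pi(K,l)=\epsilon(J,l)\,s_\pi(K,Jl)=\epsilon(J,l)\,\sigma_\rho(Jl)=\kappa(l).
\end{gather*}
So the two definitions agree, and the color does not depend on the chain.
\end{rem}

\subsection{The mixed order}
\label{subsec:mixed}

Theorem~\ref{thm:main} describes the steps of the mixed order, and this is all that will be used in
Section~\ref{sec:equations}. It remains to decide whether they generate a partial order. For
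$n=N-1$ this is trivial, since only the empty green sequence occurs. The other cases are settled
by the following result, for which we know of no earlier source.

\begin{prop}
\label{prop:mixed}
If $2\leq n\leq N-2$, then the projection $B(N,n)\to B^{(g)}(N,n)$ is an isomorphism, so that
$B^{(g)}(N,n)$ is a partial order. If $N\geq3$, then $B^{(g)}(N,1)$ is not antisymmetric.
\end{prop}

\begin{proof}
Let $n\geq2$ and $m:=N-n\geq2$, and suppose that $\rho^{(g)}=\rho'^{(g)}$. We have to show that
$\rho\sim\rho'$. Call $P(K)$ \emph{opposite} if $\sigma_\rho(K)\neq\sigma_{\rho'}(K)$. By
\eqref{equiv}, it suffices to rule out opposite packets. We use three observations.
\begin{enumerate}\itemsep=0pt
\item[(i)] An opposite packet has at most one green member, since the green subsequences agree.
\item[(ii)] If a non-green set $J$ lies in an opposite packet, then all packets containing $J$ are
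opposite, since $\chi_\rho(J,\cdot)$ and $\chi_{\rho'}(J,\cdot)$ are both constant.
\item[(iii)] For $|I|=n-1$, at most two of the sets $Ix$ are non-green. Indeed, if $Ix$, $Iy$, $Iz$
were non-green and appeared in this order in $\rho$, then \eqref{rule} would give, in turn, the
incompatible equations $\epsilon(I,y)=\epsilon(I,z)$, $\epsilon(I,x)=-\epsilon(I,z)$ and
$\epsilon(I,x)=\epsilon(I,y)$.
\end{enumerate}
Suppose there is an opposite packet. By~(i), it has a non-green member $J$. Arrange the sets
$(J\setminus\{a\})\cup\{l\}$ in an array with $n$ rows, $a\in J$, and $m$ columns, $l\notin J$. Each
row has at least $m-1$ green entries by~(iii). Each column has at most one, by~(ii) and~(i). Hence
$n(m-1)\leq m$. This forces $n=m=2$, with exactly one green entry in each row and each column.

In this remaining case, we can write $[4]=\{a,b,k,l\}$ in such a way that $J=ab$, the sets $ak$ and
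$bl$ are green, and $al$ is not. Since $al$ lies in the opposite packet $P(abl)$, (ii) applies to
$al$ as well as to $ab$. By~\eqref{rule},
\begin{align*}
 1&=\chi_\rho(ab,k)\,\chi_\rho(ab,l)=\sgn(k-a)\sgn(l-b)\,s_\rho(ab,ak)\,s_\rho(ab,bl),\\
 1&=\chi_\rho(al,k)\,\chi_\rho(al,b)=\sgn(k-a)\sgn(b-l)\,s_\rho(al,ak)\,s_\rho(al,bl).
\end{align*}
Thus one of $ab$, $al$ lies between $ak$ and $bl$ in $\rho$. It shares an opposite packet with each
of them, so the green sets $ak$ and $bl$ appear in the other order in $\rho'$. This is a
contradiction.

Now let $n=1$ and $N\geq3$. Then $\sim$ is trivial, and \eqref{rule} shows that the first entry of
a permutation is blue, the last is red, and all others are green. Starting from $\alpha$, move $1$
step by step to the end, and then $N$ to the front. The first of these inversions changes the green
subsequence $(2,\ldots,N-1)$, but the final permutation $(N,2,\ldots,N-1,1)$ has this green
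subsequence again. Hence $B^{(g)}(N,1)$ contains a nontrivial cycle.
\end{proof}

\begin{rem}
One might define $B^{(c)}(N,n)$ more coarsely, by allowing the exchange of any two neighbors in
$\rho^{(c)}$ that lie in no common packet. All the above arguments remain valid, except the one for
$n=m=2$. In that case $\alpha^{(g)}=(13,24)$ and $\omega^{(g)}=(24,13)$ would be identified, which
creates a cycle.
\end{rem}

\section{Decomposition of simplex equations}
\label{sec:equations}

In this section we translate the table in Theorem~\ref{thm:main} into a factorization of maps. Let
$N\geq3$, $n=N-2$ and $\hat{k}:=[N]\setminus\{k\}$. The simplex equation rests on two chains from
$[\alpha]$ to $[\omega]$ in $B(N,N-2)$~\cite{MS}. The chain $\cC_{\mathrm{lex}}$ inverts the packets
of $\hat{N},\ldots,\hat{1}$ in this order, and $\cC_{\mathrm{rev}}$ inverts them in the order
$\hat{1},\ldots,\hat{N}$.\footnote{Their existence can be seen directly. Order the sets
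$[N]\setminus\{i,j\}$ by increasing value of $(i-t)(j-t)$, with $t$ slightly larger than $k\in[N]$,
breaking ties arbitrarily. This order is admissible, with $\sigma(\hat{\jmath})=-1$ exactly for
$j>k$. The values close to zero form the block $\vec{P}(\hat{k})$. By \eqref{equiv}, the inversions
of these blocks, for $k=N,\ldots,1$, join to $\cC_{\mathrm{lex}}$. Reversal gives
$\cC_{\mathrm{rev}}$.}

We choose a nonempty set $\cU_J$ for each $J\in\binom{[N]}{N-2}$, and write $\cU_\mu$ for the
Cartesian product of these sets along a sequence $\mu$. The factors carry distinct labels, so any
composition of transposition maps that rearranges them is the canonical identification. We can
therefore omit the transposition maps and position indices used in~\cite{DMH15}. A map acts on the
factors named in its domain, and as the identity on all others. For maps
$\cR_K\colon\cU_{\vec{P}(K)}\to\cU_{\cev{P}(K)}$, $K\in P([N])$, the \emph{$(N-1)$-simplex equation}
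equates the compositions $\cU_\alpha\to\cU_\omega$ along the two chains,
\begin{gather}
 \cR_{\hat{1}}\cR_{\hat{2}}\cdots\cR_{\hat{N}}=\cR_{\hat{N}}\cdots\cR_{\hat{2}}\cR_{\hat{1}}.
 \label{simplex}
\end{gather}
For maps
\begin{gather*}
 \cT_K\colon\ \cU_{\vec{P_o}(K)}\to\cU_{\cev{P_e}(K)},\qquad
 \cS_K\colon\ \cU_{\vec{P_e}(K)}\to\cU_{\cev{P_o}(K)},
\end{gather*}
the \emph{$N$-gon equation}, its \emph{dual} and the \emph{compatibility equation} are, respectively,
\begin{align}
 \cdots\cT_{\widehat{N-4}}\,\cT_{\widehat{N-2}}\,\cT_{\hat{N}}
  &=\cT_{\widehat{N-1}}\,\cT_{\widehat{N-3}}\cdots, \label{blue}\\
 \cdots\cS_{\widehat{N-3}}\,\cS_{\widehat{N-1}}
  &=\cS_{\hat{N}}\,\cS_{\widehat{N-2}}\,\cS_{\widehat{N-4}}\cdots, \label{red}\\
 \cdots\cS_{\widehat{N-2}}\,\cT_{\widehat{N-1}}\,\cS_{\hat{N}}
  &=\cT_{\hat{N}}\,\cS_{\widehat{N-1}}\,\cT_{\widehat{N-2}}\cdots. \label{green}
\end{align}
Each product extends as far as the number under the hat is positive.

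\begin{prop}
\label{prop:equations}
Both sides of \eqref{blue}, \eqref{red} and \eqref{green} are well-defined maps
$\cU_{\alpha^{(c)}}\to\cU_{\omega^{(c)}}$, with $c=b$, $r$ and $g$, respectively. The maps
$\cR_K:=\cT_K\times\cS_K$ solve \eqref{simplex} if and only if these three equations hold.
\end{prop}

\begin{proof}
We have $\epsilon(\hat{k},k)=(-1)^{N-k}$. By Remark~\ref{rem:chain}, the step $\hat{k}$ of
$\cC_{\mathrm{lex}}$ is thus blue if $N-k$ is even and red if $N-k$ is odd. In
$\cC_{\mathrm{rev}}$ it has the other of these two colors. At each element $[\rho]$ of either chain,
write $\cU_\rho=\cU_{\rho^{(b)}}\times\cU_{\rho^{(r)}}\times\cU_{\rho^{(g)}}$. By
Theorem~\ref{thm:main}(a), $\cR_K$ acts on these three factors as
\begin{gather*}
 \cT_K\times\id\times\cS_K \quad\text{in a blue step},\qquad
 \id\times\cS_K\times\cT_K \quad\text{in a red step}.
\end{gather*}
Hence each side of \eqref{simplex} is the Cartesian product of three maps, and these are the
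corresponding sides of \eqref{blue}, \eqref{red} and \eqref{green}. Two such products of maps on
nonempty sets are equal if and only if their factors are equal.
\end{proof}

For linear maps, the same proof applies with direct sums in place of Cartesian products. With
tensor products, it gives the same factorization of both sides of \eqref{simplex}, so that
\eqref{blue}--\eqref{green} again imply the simplex equation.

\begin{exam}
For $N=5$, we obtain the pentagon equation
$\cT_{\hat{1}}\cT_{\hat{3}}\cT_{\hat{5}}=\cT_{\hat{4}}\cT_{\hat{2}}$, its dual
$\cS_{\hat{2}}\cS_{\hat{4}}=\cS_{\hat{5}}\cS_{\hat{3}}\cS_{\hat{1}}$, and
\begin{gather*}
 \cS_{\hat{1}}\cT_{\hat{2}}\cS_{\hat{3}}\cT_{\hat{4}}\cS_{\hat{5}}
 =\cT_{\hat{5}}\cS_{\hat{4}}\cT_{\hat{3}}\cS_{\hat{2}}\cT_{\hat{1}},
\end{gather*}
which is the ten-term relation of~\cite{KS}.
\end{exam}

\section{Conclusions}
\label{sec:concl}

Through the sign rule \eqref{rule}, the three color decomposition comes down to the fact that an
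entry of a sequence that lies outside a block lies on one side of the whole block. This yields the
color changes for all $N$ and $n$ at once, and with them the polygon equations and the reduction of
the simplex equations.

The same rule shows that, for $2\leq n\leq N-2$, the green subsequence alone determines the element
of the Bruhat order. In this range the mixed order is a description of $B(N,n)$ by shorter
sequences. Its cycles for $n=1$ do not affect the applications, since
Proposition~\ref{prop:equations} does not use antisymmetry.

We have not reproved the identification of $T(N,n)$ with a higher Stasheff--Tamari
order~\cite{Williams}. This requires constructing admissible orders with a prescribed blue part, and
it would be interesting to know whether \eqref{rule} shortens that construction too.

\end{document}
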